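\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hh}{\mathsf h}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf A short proof of the class number formulas for two genus $2$ supersingular polynomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karl and Morton have counted the linear factors over $\F_p$ of the Ibukiyama-Katsura-Oort polynomials $h_p(x)$ and $g_p(x)$ in terms of the class numbers of $\Q(\sqrt{-dp})$, $d \in \{1,2,3\}$. Their formulas are derived here from one two-to-one correspondence and the sign of a permutation of three points. The argument treats both polynomials and all primes $p \ge 5$ together, and it assumes no factorization results for Legendre polynomials or class equations. It also gives their counts of quadratic factors and their criterion separating the factors of $H_{-3p}(X)$ and $H_{-12p}(X)$ (mod $p$).
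\end{abstract}

\section{Introduction.}

This paper gives a short proof of the theorems of Karl and Morton \cite{KM26} on the polynomials
\begin{align*}
g_p(x) &= \sum_{j=0}^{[p/3]}\binom{(p-1)/2}{[(p+1)/6]+j} \binom{(p-1)/2}{j}x^j,\\
h_p(x) &= \sum_{j=0}^{[p/4]}\binom{(p-1)/2}{[(p+1)/4]+j} \binom{(p-1)/2}{j}x^j,
\end{align*}
taken modulo a prime $p \ge 5$. Ibukiyama, Katsura and Oort \cite{IKO86} introduced them to detect the supersingular members of the families $y^2 = (x^3-1)(x^3-\alpha)$ and $y^2 = x(x^2-1)(x^2-\beta)$, respectively. \medskip

Write $\chi$ for the Legendre symbol modulo $p$ and $h(-M)$ for the class number of $\Q(\sqrt{-M})$. For $F \in \F_p[x]$, let $N_1(F)$ be the number of linear factors of $F$, and $N_2(F)$ the number of irreducible factors of the form $x^2+bx+1$. The results for $h_p(x)$ are \cite[Thms. 1, 2]{KM26}.

\begin{thm}
\begin{enumerate}[(a)]
\item If $p \equiv 1 \pmod 4$, then $N_1(h_p) = h(-p)/2$, and every root $\beta \in \F_p$ of $h_p(x)$ satisfies $\beta^{(p-1)/4} = -1$.
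\item If $p \equiv 3 \pmod 4$, then $h_p(x)$ has $h(-2p)/2-1$ roots in $\F_p$ which are nonsquares. Its other roots in $\F_p$ are nonzero squares, and they number $3h(-p)-1$ or $h(-p)-1$, according as $p \equiv 3$ or $7 \pmod 8$.
\end{enumerate}
\label{thm:1}
\end{thm}

\begin{thm}
For $p \equiv 1, 3, 5, 7 \pmod 8$, respectively,
$$N_2(h_p) = \frac{h(-2p)}{4}, \quad 0, \quad \frac{h(-2p)-2}{4}, \quad \frac{h(-p)-1}{2}.$$
\label{thm:2}
\end{thm}

The results for $g_p(x)$ are \cite[Thms. 3, 15]{KM26}.

\begin{thm}
\begin{enumerate}[(a)]
\item If $p \equiv 1 \pmod 3$, then
$$N_1(g_p) = \begin{cases} \frac{h(-3p)}{2}, & p \equiv 1 \bmod 4,\\ 0, & p \equiv 3 \bmod 4,\end{cases} \quad
N_2(g_p) = \begin{cases} \frac{3h(-3p)}{4}, & p \equiv 1 \bmod 8,\\ \frac{h(-3p)}{4}, & \text{otherwise}.\end{cases}$$
\item If $p \equiv 2 \pmod 3$, then
\begin{align*}
N_1(g_p) &= \begin{cases} h(-p) + \frac{3h(-3p)}{2} - 2, & p \equiv 1 \bmod 8,\\
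3h(-p) + \frac{h(-3p)}{2} - 2, & p \equiv 3 \bmod 8,\\
h(-p) + \frac{h(-3p)}{2} - 2, & p \equiv 5, 7 \bmod 8,\end{cases}\\
N_2(g_p) &= \begin{cases} \frac{h(-3p)-2}{4}, & p \equiv 1 \bmod 4,\\ \frac{h(-p)-1}{2}, & p \equiv 3 \bmod 4.\end{cases}
\end{align*}
\end{enumerate}
\label{thm:3}
\end{thm}

The proofs in \cite{KM26} start from the counts of linear and binomial quadratic factors of Legendre polynomials in \cite{BM04}, \cite{Mort10} and \cite{Mor11}. For $g_p(x)$ they also use the factorizations of class equations in \cite{Mor14}, a separate check of the primes $p \le 53$, and a criterion \cite[Thm. 4]{KM26} which we state next. Let $H_D(X)$ be the class equation of discriminant $D$ and $\hh(D)$ its degree. When $D \not\equiv 0, 1 \pmod 4$, set $H_D = 1$ and $\hh(D) = 0$. Put
$$q_a(X) = X^2+(a^3+126a^2+2944a)X+a(a-192)^3.$$

\begin{thm}
Let $q$ be a monic irreducible quadratic factor of $H_{-3p}H_{-12p}$ over $\F_p$. Then $\mathcal A = \{a \in \F_p: q_a = q\}$ is not empty.
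\begin{enumerate}[(a)]
\item $q$ divides $H_{-12p}$ if and only if $\chi(-a) = +1$ for some $a \in \mathcal A$, and $q$ divides $H_{-3p}$ if and only if $\chi(-a) = -1$ for some $a \in \mathcal A$. In particular, if $p \equiv 3 \pmod 4$, then $\chi(a) = -1$ for all $a \in \mathcal A$.
\item Let $p > 53$. Then $\mathcal A$ has two elements if $q$ is the reduction of $H_{-20}$, $H_{-32}$ or $H_{-35}$, and one element otherwise. For $H_{-20}$ and $H_{-32}$ the two elements have opposite quadratic characters. For $H_{-35}$ both satisfy $\chi(-a) = +1$.
\end{enumerate}
\label{thm:4}
\end{thm}

We assume no result of those five papers. Instead of counting $j$-invariants, we count triples $(E,\mu,C)$, where $\mu$ is an endomorphism of the elliptic curve $E$ with $\mu^2 = -dp$, and $C$ is a $\mu$-stable subgroup of order $2$ or $3$. Each relevant root of the Legendre polynomial comes from exactly two triples, so multiple factors of class equations and small primes need no attention. Whether this root gives linear factors of $h_p(x)$ or $g_p(x)$ is then read off from the points of order $2$. Theorem \ref{thm:4} becomes a by-product, and is not used for the counts. Besides textbook facts on elliptic curves and complex multiplication (\cite{Si09}, \cite{Co13}), we need only Deuring's lifting theorem. \medskip

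Several ingredients are known, although we prove them again. The identity \eqref{eqn:FP} is from \cite{KM26}, and Legendre polynomials appear as Hasse invariants in \cite{BM04}. Morton (\cite{Mort10}, \cite{Mor11}) connected their binomial quadratic factors with the endomorphisms $\sqrt{-2p}$ and $\sqrt{-3p}$. The test \eqref{eqn:disc} is used in \cite{AT02}, \cite{Mor14} and \cite{CS21}. Closest to our method is the work of Chenu and Smith \cite{CS21}, who study the pairs $(E,\mu)$ by means of Onuki's theory \cite{On21} and Hasegawa's families of $\Q$-curves. Lemma \ref{lem:deuring} and the case $d = \ell$ of Proposition \ref{prop:two} are versions of their results. Ando \cite{And24} and Ando and Harashita \cite{AH26} count superspecial curves over $\F_p$ in other parametrizations of the same genus $2$ families, and \cite{AH26} also follows a $3$-isogeny on points of order $2$. The contribution here is the reduction of all the counts to one correspondence, together with the proof of Lemma \ref{lem:sign}, which takes the place of \cite[\S 5]{KM26}. \medskip

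Section 2 reduces Theorems \ref{thm:1}--\ref{thm:3} to the computation of four numbers, and Section 3 sets up the correspondence. These numbers are found for $h_p(x)$ in Section 4 and for $g_p(x)$ in Section 5. Section 6 proves Theorem \ref{thm:4}. Throughout, $k = \overline{\F}_p$ and $m = (p-1)/2$. We pass from orders to fields by \cite[Thm. 7.24]{Co13}: for squarefree $M > 3$,
\begin{equation}
\big(\hh(-M),\, \hh(-4M)\big) = h(-M) \cdot \begin{cases} (1,3), & M \equiv 3 \bmod 8,\\ (1,1), & M \equiv 7 \bmod 8,\\ (0,1), & \text{otherwise}.\end{cases}
\label{eqn:orders}
\end{equation}

\section{The Ibukiyama-Katsura-Oort polynomials.}

Let $(\ell, F, n)$ be either $(2, h_p, [p/4])$ or $(3, g_p, [p/3])$. In both cases $F(x) = \sum_j \binom{m}{n-j}\binom{m}{j}x^j$ is the coefficient of $T^n$ in $(1+T)^m(1+xT)^m$. Hence $F(0) \neq 0$, and $F(-1) = 0$ if and only if $n$ is odd. Put $x = u^2$ and replace $T$ by $-T/u$. In characteristic $p$,
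$$(1-2zT+T^2)^m \equiv (1-2zT+T^2)^{-1/2} = \sum_{i \ge 0} P_i(z)T^i \pmod{T^p},$$
where the $P_i$ are the Legendre polynomials. Therefore
\begin{equation}
F(u^2) = (-u)^n P_n(z), \qquad z = \frac{u+u^{-1}}{2}.
\label{eqn:FP}
\end{equation}
Let $S$ be the set of roots of $P_n$ in $k$. Then $S = -S$, and $\pm 1 \notin S$ because $P_n(1) = 1$. Since $n < p$, Legendre's differential equation shows that these roots are simple, and so the roots of $F$ are simple as well. For signs $\epsilon, \eta$, define
$$Z_{\epsilon\eta} = \#\{z \in S: \ z^p = \epsilon z, \ \chi(z^2-1) = \eta\}.$$

\begin{lem}
Among the roots of $F$ in $\F_p$ there are $Z_{++}$ squares and $Z_{--}$ nonsquares. Moreover, $2N_2(F) = Z_{+-}+Z_{-+}-\nu$, where $\nu \in \{0,1\}$ and $\nu \equiv n \pmod 2$.
\label{lem:Z}
\end{lem}

\begin{proof}
The maps $u \mapsto \beta = u^2$ and $u \mapsto z$ take the roots of $F(u^2)$ two-to-one onto the roots of $F$ and onto $S$. Write $u^{\pm 1} = z \pm w$, so that $w^2 = z^2-1 \neq 0$. Then
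\begin{align*}
\beta^{(p-1)/2} = \epsilon &\iff u^p = \epsilon u \iff z^p = \epsilon z, \ w^p = \epsilon w;\\
\beta^{(p+1)/2} = \epsilon &\iff u^p = \epsilon u^{-1} \iff z^p = \epsilon z, \ w^p = -\epsilon w.
\end{align*}
If $z^p = \pm z$, then $w^{p-1} = \chi(z^2-1)$. The first line now gives the first assertion. By the second line, $Z_{+-}+Z_{-+}$ roots of $F$ satisfy $\beta^{p+1} = 1$. These are the roots of the irreducible factors $x^2+bx+1$, together with $-1$ when $n$ is odd.
\end{proof}

\section{The roots of $P_n(z)$ and complex multiplication.}

\subsection{Curves with a subgroup of order $\ell$.}

An elliptic curve $E$ over $k$ with a subgroup $C$ of order $\ell$ can be written as
$$y^2 = x(x^2+Ax+B) \ \ (\ell = 2), \qquad y^2 = x^3+(Ax+B)^2 \ \ (\ell = 3),$$
with the nonzero points of $C$ on the line $x = 0$. Isomorphisms between such models are scalings $(x,y) \mapsto (\lambda^2x,\lambda^3y)$. Hence $(E,C)$ is classified by $s = 4B/A^2$ or $s = 27B/(4A^3)$, respectively, which can be any element of $k \cup \{\infty\}$ other than $0$ and $1$. We call $z = 1-2s$ the {\it parameter} of $(E,C)$, and always keep this relation between $s$ and $z$. Note that $1-z^2 = 4s(1-s)$, and that $z \mapsto -z$ interchanges $s$ and $1-s$. \medskip

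For $z \neq \infty$ we use the model $(E_z,C_z)$ given by
$$y^2 = x(x^2+2x+s) \ \ (\ell = 2), \qquad y^2 = x^3+(3x+4s)^2 \ \ (\ell = 3),$$
for which $\Aut(E_z,C_z) = \{\pm 1\}$. The curve $E_\infty$ is $y^2 = x^3+x$ or $y^2 = x^3+1$, and is supersingular exactly when $p \equiv -1 \pmod{2\ell}$. The group $\Aut(E_\infty,C_\infty)$ is cyclic of order $2\ell$, and a generator acts as an $\ell$-cycle on the three points of order $2$. \medskip

For $z \neq \infty$, V\'elu's formulas \cite{Ve71}, followed by a scaling, give an isogeny $\phi_z: E_z \to E_{-z}$ with kernel $C_z$. It is $\phi_z(x,y) = (\xi(x), y\xi'(x)/\sqrt{-\ell})$, where
\begin{equation}
\xi(x) = \begin{cases} -1-\frac12\big(x+s/x\big), & \ell = 2,\\[2pt] -1-\frac13\big(x+(3+8s/x)^2\big), & \ell = 3.\end{cases}
\label{eqn:xi}
\end{equation}
Up to a constant factor, $x^\ell\xi(x)$ is the division polynomial $x(x^2+2x+s)$ or $x(x^3+12x^2+48sx+64s^2)$, whose roots are the $x$-coordinates of the points of order $\ell$. So $\phi_z(E_z[\ell]) = C_{-z}$. Thus the involution $(E,C) \mapsto (E/C, E[\ell]/C)$ sends each finite parameter $z$ to $-z$, and consequently fixes $\infty$.

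\begin{lem}
For $z \neq \infty$, the curve $E_z$ is supersingular if and only if $z \in S$.
\label{lem:hasse}
\end{lem}

\begin{proof}
The curve $y^2 = f(x)$ is supersingular if and only if the coefficient of $x^{p-1}$ in $f^m$ vanishes \cite[V.4.1]{Si09}. Since $\binom{m}{j} \equiv (-4)^{-j}\binom{2j}{j}$, this coefficient is, for $\ell = 2$ and $3$ respectively,
\begin{align*}
\sum_{j=0}^n \binom{m}{2j}\binom{2j}{j}2^{m-2j}s^j &= 2^m\sum_{j=0}^n \frac{(\frac14)_j(\frac34)_j}{j!^2}s^j,\\
\sum_{j=0}^n \binom{m}{j}\binom{p-1-2j}{j}3^{p-1-3j}(4s)^j &= \sum_{j=0}^n \frac{(\frac13)_j(\frac23)_j}{j!^2}s^j,
\end{align*}
in terms of rising factorials. Modulo $p$, the set $\{-n,n+1\}$ is $\{\frac14,\frac34\}$ in the first case and $\{\frac13,\frac23\}$ in the second. Now use the classical formula $P_n(1-2s) = \sum_{j=0}^n (-n)_j(n+1)_j\,s^j/j!^2$.
\end{proof}

\subsection{Endomorphisms with $\mu^2 = -dp$.}

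For $d \in \{1,2,3\}$, a {\it $d$-pair} $(E,\mu)$ is an elliptic curve over $k$ with an endomorphism satisfying $\mu^2 = -dp$. We count pairs, and later triples, up to isomorphism. Since $\mu^2$ is inseparable, so is $\mu$. Hence $\ker\mu$ has $d$ points, $E[dp]$ has $d^2$ points, and $E$ is supersingular. \medskip

The {\it discriminant} $D$ of the pair is that of the order $\Q(\mu) \cap \End(E)$. For $d = 2$ it is $-8p$. For odd $d$, the map $\mu$ permutes the three points of order $2$, and $\mu^2$ fixes them. Let $\sgn\mu$ be the sign of this permutation. It is $+1$ exactly when $1+\mu$ kills $E[2]$, that is, when $(1+\mu)/2 \in \End(E)$. So
\begin{equation}
D = -dp \ \text{ if } \sgn\mu = +1, \qquad D = -4dp \ \text{ if } \sgn\mu = -1.
\label{eqn:disc}
\end{equation}

The next lemma goes back to Deuring and Eichler. We derive it from Deuring's lifting theorem \cite[Ch. 13, Thm. 14]{La87}: an elliptic curve over $k$ with an endomorphism not in $\mathbb Z$ is the reduction of an elliptic curve with an endomorphism over a number field. The places of $\overline{\Q}$ with values in $k$ are conjugate, so we may fix one of them for all reductions.

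\begin{lem}
For $D \in \{-dp,-4dp\}$, the number of $d$-pairs of discriminant $D$ is $\hh(D)$. Their $j$-invariants are the roots of $H_D$ in $k$.
\label{lem:deuring}
\end{lem}

\begin{proof}
There are $\hh(D)$ curves over $\overline{\Q}$ whose endomorphism ring has discriminant $D$, and they have good reduction. Give each of them the endomorphism which multiplies differentials by a fixed $\sqrt{-dp}$. Reduction is bijective on torsion of order prime to $p$. So it preserves the discriminant, because \eqref{eqn:disc} also holds in characteristic $0$.

Every $d$-pair arises in this way. Indeed, it has a lift, on whose differentials $\mu$ acts by $\pm\sqrt{-dp}$. As $p$ ramifies in $\Q(\sqrt{-dp})$, we can correct the sign by applying an element of the inertia group, and this does not change the reduction.

Suppose two of the curves, $\mathcal E$ and $\mathcal E'$, reduce to the same pair $(E,\mu)$. Every ideal class contains an ideal of norm prime to $p$, so there is an isogeny $\alpha: \mathcal E \to \mathcal E'$ of degree prime to $p$. It commutes with the chosen endomorphisms, as one sees on differentials. Its reduction therefore lies in $\Q(\mu)$, which is its own centralizer in the quaternion algebra $\End(E) \otimes \Q$. Since the discriminant is preserved, $\alpha$ has the same reduction as some $\gamma \in \End(\mathcal E)$. Then $\ker\alpha = \ker\gamma$, and $\mathcal E' \cong \mathcal E$.
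\end{proof}

From now on, $(d,\epsilon)$ is either $(1,+1)$ or $(\ell,-1)$. A {\it $d$-triple} $(E,\mu,C)$ is a $d$-pair with a subgroup $C$ of order $\ell$ such that $\mu C \subseteq C$. Its parameter is that of $(E,C)$. If $d = \ell$, then $\mu$ is nilpotent of rank one on $E[\ell]$, so the only choice is $C = \ker\mu = \mu(E[\ell])$. Thus $\ell$-triples are the same as $\ell$-pairs. Let $\pi$ denote the $p$-th power Frobenius isogeny, and agree that $z = \infty$ satisfies $z^p = \epsilon z$.

\begin{prop}
The parameters of $d$-triples are the values $z$ for which $E_z$ is supersingular and $z^p = \epsilon z$. Each belongs to exactly two $d$-triples, $(E_z,\mu,C_z)$ and $(E_z,\zeta\mu,C_z)$, where $\zeta$ generates $\Aut(E_z,C_z)$. Moreover, $\zeta\mu\zeta = \mu$. If $z \neq \infty$, then $\mu = \pm\pi$ for $d = 1$, and $\mu = \pm\pi\phi_z$ for $d = \ell$.
\label{prop:two}
\end{prop}

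\begin{proof}
Fix a supersingular $(E,C)$ with parameter $z$. If $d = 1$, let $(E',C') = (E,C)$ and $\phi = 1$. If $d = \ell$, let $(E',C') = (E/C,E[\ell]/C)$ and let $\phi: E \to E'$ be the quotient map. We claim that $(E,\mu,C)$ is a $d$-triple if and only if
$$\mu = \iota\pi\phi \quad \text{for an isomorphism } \ \iota: (E',C')^{(p)} \to (E,C).$$
In a triple, $\mu$ is inseparable of degree $dp$ and has the same kernel as $\phi$. So $\mu = \iota\pi\phi$ with $\deg\iota = 1$. The image $\iota\pi(C')$ is $\mu C$ if $d = 1$ and $\mu(E[\ell])$ if $d = \ell$, and in either case it equals $C$.

Conversely, let $\mu = \iota\pi\phi$. Then $\mu C \subseteq C$ and $\mu^2-t\mu+dp = 0$, where $t = \mu+\hat\mu \in \mathbb Z$. Both $\mu$ and $\hat\mu$ are inseparable, since $E$ is supersingular, so $p \mid t$. If $d = \ell$, then $\mu$ is nilpotent on $E[\ell]$, so $\ell \mid t$. But $|t| \le 2\sqrt{dp} < dp$. Hence $t = 0$, which proves the claim.

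The parameter of $(E',C')^{(p)}$ is $\epsilon z^p$, so $\iota$ exists if and only if $z^p = \epsilon z$. In that case the admissible endomorphisms are the $\zeta^i\mu$. From $(\zeta\mu)^2 = -dp = \mu^2$ we get $\zeta\mu\zeta = \mu$, so conjugation by $\zeta$ takes $\zeta^i\mu$ to $\zeta^{i+2}\mu$. As $\zeta$ has even order, there are two isomorphism classes. Finally, for $z \neq \infty$ the models $E_{\epsilon z}^{(p)}$ and $E_z$ coincide, so $\iota = \pm 1$.
\end{proof}

\section{The polynomial $h_p(x)$.}

Here $\ell = 2$, and the points of order $2$ on $E_z$ have $x = 0$ and $x = -1 \pm \sqrt{1-s}$.

\begin{lem}
Let $z \in S$.
\begin{enumerate}[(a)]
\item If $z^p = z$, then both $1$-triples with parameter $z$ have $\sgn\mu = \chi(1-s)$.
\item If $z^p = -z$, then $\chi(1-z^2) = +1$.
\end{enumerate}
\label{lem:ell2}
\end{lem}

\begin{proof}
Part (a) holds because $\mu = \pm\pi$. In (b), $(E_z,C_z)$ is defined over $\F_{p^2}$. Multiplication by $p$ is purely inseparable, so it equals $\iota\pi^2$ with $\iota \in \Aut(E_z,C_z) = \{\pm 1\}$. Hence $\pi^2$ fixes $E_z[2]$, and $1-s$ is a square in $\F_{p^2}$. Its norm $s(1-s) = (1-z^2)/4$ is then a square in $\F_p$.
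\end{proof}

A $1$-pair has one stable subgroup of order $2$ if its sign is $-1$, and three if its sign is $+1$. By \eqref{eqn:disc} and Lemma \ref{lem:deuring}, the numbers of $1$-triples of these signs are $\hh(-4p)$ and $3\hh(-p)$. The number of $2$-triples is $h(-2p)$. We now apply Proposition \ref{prop:two} and Lemma \ref{lem:hasse}.

\subsection{Primes $p \equiv 1$ mod $4$.}

The parameter $\infty$ does not occur, so Lemma \ref{lem:ell2}(b) gives
$$Z_{-+} = h(-2p)/2, \qquad Z_{--} = 0.$$
There are $h(-p)$ triples with $d = 1$, all of sign $-1$. Hence $\chi(1-s) = -1$ for every $z \in S \cap \F_p$. Replacing $z$ by $-z$ shows that $\chi(s) = -1$ also. Therefore
$$Z_{++} = h(-p)/2, \qquad Z_{+-} = 0.$$
By Lemma \ref{lem:Z}, every root $\beta \in \F_p$ of $h_p(x)$ is $u^2$ for some $u \in \F_p^\times$. The corresponding $z$ has $1-s = (u+1)^2/(4u)$, so $\beta^{(p-1)/4} = \chi(u) = -1$. Lemma \ref{lem:Z} now gives Theorems \ref{thm:1} and \ref{thm:2} for these primes.

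\subsection{Primes $p \equiv 3$ mod $4$.}

Now $\infty$ is a parameter, and Lemma \ref{lem:ell2}(b) gives
$$Z_{--} = h(-2p)/2-1, \qquad Z_{-+} = 0.$$
The two $1$-triples at $\infty$ have opposite signs, since $\zeta$ acts as a transposition. So among the $z \in S \cap \F_p$ there are $(\hh(-4p)-1)/2$ with $\chi(1-s) = -1$, and $(3\hh(-p)-1)/2$ with $\chi(1-s) = +1$. By symmetry, the same counts hold for $\chi(s)$.

Suppose $\chi(1-s) = -1$. The group $E_z(\F_p)$ has order $p+1 \equiv 0 \pmod 4$, and $(0,0)$ is its only point of order $2$. Thus $(0,0) = 2Q$ for some $Q = (x,y) \in E_z(\F_p)$. Since $x(2Q) = (x^2-s)^2/(4y^2)$, we get $s = x^2$. So $s$ and $1-s$ are never both nonsquares. As $z^2-1 = -4s(1-s)$ is a square precisely when one of them is a nonsquare,
$$Z_{++} = \hh(-4p)-1, \qquad Z_{+-} = \frac{3\hh(-p)-\hh(-4p)}{2}.$$
With Lemma \ref{lem:Z} and \eqref{eqn:orders}, this completes the proof of Theorems \ref{thm:1} and \ref{thm:2}. \hfill $\square$

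\section{The polynomial $g_p(x)$.}

Here $\ell = 3$, and one formula covers both $d = 1$ and $d = 3$.

\begin{lem}
A $d$-triple with parameter $z \neq \infty$ has
$$\sgn\mu = \epsilon\,\chi(-3)\,\chi(z^2-1).$$
A $d$-triple with parameter $\infty$ has $\sgn\mu = -1$.
\label{lem:sign}
\end{lem}

\begin{proof}
Let $z \neq \infty$. The cubic $c^3-3c+2z$ has discriminant $108(1-z^2) \neq 0$. For a root $c$, put $x = -(c-1)^2$. Then $4s = (c-1)^2(c+2) = -x(c+2)$, so $x$ determines $c$, and $(3x+4s)^2 = x^2(1-c)^2 = -x^3$. Thus the roots $c_1,c_2,c_3$ label the points $(x,0)$ of order $2$ on $E_z$. By \eqref{eqn:xi},
$$\xi(x) = -1-\tfrac13\big(-(c-1)^2+(2c+1)^2\big) = -(c+1)^2,$$
so $\phi_z$ takes the point labelled $c$ on $E_z$ to the point labelled $-c$ on $E_{-z}$. By Proposition \ref{prop:two}, $\mu$ therefore acts on the labels by $c \mapsto \epsilon c^p$. Applying this to $\delta = \prod_{i<j}(c_i-c_j)$ gives $(\sgn\mu)\,\delta = \epsilon^3\delta^p$. Hence $\sgn\mu = \epsilon\,\chi(108(1-z^2))$, as required.

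At $z = \infty$, the map $\zeta^2$ acts nontrivially on $E_\infty[2]$. Since $\zeta\mu\zeta = \mu$, so does $\mu$.
\end{proof}

By \eqref{eqn:disc} and Lemma \ref{lem:deuring}, the numbers of $3$-triples of sign $+1$ and $-1$ are $\hh(-3p)$ and $\hh(-12p)$. For a $1$-pair, the stable subgroups of order $3$ are the eigenlines of $\mu$ on $E[3]$, where its characteristic polynomial is $T^2+p$. We again apply Proposition \ref{prop:two} and Lemma \ref{lem:hasse}.

\subsection{Primes $p \equiv 1$ mod $3$.}

There are no $1$-triples, because $T^2+1$ is irreducible over $\F_3$. The parameter $\infty$ does not occur, and $\chi(-3) = +1$. Lemma \ref{lem:sign} gives
$$Z_{++} = Z_{+-} = 0, \qquad Z_{--} = \frac{\hh(-3p)}{2}, \qquad Z_{-+} = \frac{\hh(-12p)}{2}.$$
Since $n$ is even, Lemma \ref{lem:Z} yields $N_1(g_p) = \hh(-3p)/2$ and $N_2(g_p) = \hh(-12p)/4$. By \eqref{eqn:orders}, this is Theorem \ref{thm:3}(a).

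\subsection{Primes $p \equiv 2$ mod $3$.}

Each $1$-pair gives two triples, one for each eigenvalue $\pm 1$. For each $d$, two triples of sign $-1$ have parameter $\infty$. As $\chi(-3) = -1$, Lemma \ref{lem:sign} gives
\begin{align*}
Z_{++} &= \hh(-4p)-1, & Z_{+-} &= \hh(-p),\\
Z_{--} &= \hh(-12p)/2-1, & Z_{-+} &= \hh(-3p)/2.
\end{align*}
Since $n$ is odd, Lemma \ref{lem:Z} yields
$$N_1(g_p) = \hh(-4p)+\frac{\hh(-12p)}{2}-2, \qquad N_2(g_p) = \frac{2\hh(-p)+\hh(-3p)-2}{4}.$$
By \eqref{eqn:orders}, this is Theorem \ref{thm:3}(b). \hfill $\square$ \medskip

\noindent {\bf Example.} For $p = 13$, the roots of $P_4(z)$ satisfy $z^2 = 5$ or $7$, and both values are nonsquares. As $\chi(4) = +1$ and $\chi(6) = -1$, we have $Z_{-+} = Z_{--} = 2$. This agrees with $\hh(-156) = \hh(-39) = 4$ and with $g_{13}(x) = 2(x+5)(x+8)(x^2+8x+1)$.

\section{Proof of Theorem \ref{thm:4}.}

We keep $\ell = 3$. For $z \in k - \{\pm 1\}$, we have $j(E_z) = 27(9-8s)^3/(s^3(1-s))$. Taking the sum and product of the values at $s$ and $1-s$ gives
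\begin{equation}
\big(X-j(E_z)\big)\big(X-j(E_{-z})\big) = q_a(X), \qquad a = \frac{-27}{s(1-s)} = \frac{108}{z^2-1}.
\label{eqn:qa}
\end{equation}

(a) Consider the $3$-triples with $q(j(E)) = 0$. There is at least one, by Lemma \ref{lem:deuring}. The parameter of such a triple is finite, since $j(E) \neq 0$, and satisfies $z^p = -z$. So the value $a$ in \eqref{eqn:qa} lies in $\F_p$. As $q_a$ shares a root with $q$, we have $a \in \mathcal A$.

Conversely, let $a \in \mathcal A$. Then $a \neq 0$, because $q_0 = X^2$, so $a = 108/(z^2-1)$ with $z^2 \in \F_p$. By \eqref{eqn:qa}, $j(E_z)$ is a root of $q$, so it is supersingular and lies outside $\F_p$. Hence $z^p = -z$, and $z$ is the parameter of one of these triples, by Proposition \ref{prop:two}.

In terms of $a$, Lemma \ref{lem:sign} reads $\sgn\mu = -\chi(-a)$. Part (a) now follows from \eqref{eqn:disc} and Lemma \ref{lem:deuring}. \medskip

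(b) Let $a \neq a'$ be elements of $k$, with sum $\sigma$ and product $\tau$. Divide the coefficients of $q_a-q_{a'}$ by $a-a'$, and use the first to eliminate $\tau$ from the second. This shows that $q_a = q_{a'}$ if and only if
$$\tau = \sigma^2+126\sigma+2944, \qquad (\sigma-32)(\sigma-292)(\sigma+576) = 0.$$
The three solutions are as follows.
$$\begin{array}{r|c|c|l}
\sigma & \tau & \sigma^2-4\tau & q_a = q_{a'}\\ \hline
32 & 5 \cdot 40^2 & -176^2 & H_{-20} = X^2-1264000X-681472000\\
292 & 2 \cdot 250^2 & -644^2 & H_{-32} = X^2-52250000X+12167000000\\
-576 & 512^2 & -7 \cdot 320^2 & H_{-35} = X^2+117964800X-134217728000
\end{array}$$
For $p > 53$, each row gives two distinct values $a, a' \in k$. Three distinct values with the same $q_a$ would have the pairwise sums $32, 292, -576$, so they would be $-158, -418, 450$. The first row would then require $-418 \cdot 450 \equiv 8000$, that is, $p \mid 2^2 \cdot 5^2 \cdot 37 \cdot 53$, which is excluded.

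Hence $q_a = q$ has exactly two solutions in $k$ if $q$ is in the table, and exactly one otherwise. One solution lies in $\F_p$, and so does $\sigma$, so all of them lie in $\mathcal A$.

The discriminants of $H_{-20}$ and $H_{-32}$ are $5 \cdot 565760^2$ and $2 \cdot 36946000^2$. So in the first two rows the irreducibility of $q$ gives $\chi(aa') = \chi(\tau) = -1$. In the last row, $a^2+576a+512^2 = 0$ gives $-a = \big((a-512)/40\big)^2$, and likewise for $a'$. \hfill $\square$

\begin{thebibliography}{99}

\bibitem{And24} C. Ando, The Lang-Trotter conjecture on average for genus-$2$ curves with Klein-$4$ reduced automorphism group, arXiv:2408.13695.

\bibitem{AH26} C. Ando and S. Harashita, The Lang-Trotter conjecture on average for genus-$2$ curves with $S_3$ reduced automorphism group, arXiv:2604.00822.

\bibitem{AT02} R. Auer and J. Top, Legendre elliptic curves over finite fields, J. Number Theory 95 (2002), 303--312.

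\bibitem{BM04} J. Brillhart and P. Morton, Class numbers of quadratic fields, Hasse invariants of elliptic curves, and the supersingular polynomial, J. Number Theory 106 (2004), 79--111.

\bibitem{CS21} M. Chenu and B. Smith, Higher-degree supersingular group actions, arXiv:2107.08832.

\bibitem{Co13} D. A. Cox, {\it Primes of the Form $x^2+ny^2$}, 2nd ed., Wiley, 2013.

\bibitem{IKO86} T. Ibukiyama, T. Katsura and F. Oort, Supersingular curves of genus two and class numbers, Compositio Math. 57 (1986), 127--152.

\bibitem{KM26} A. Karl and P. Morton, Legendre polynomials and complex multiplication, II: class numbers of quadratic fields and genus $2$ supersingular polynomials, arXiv:2608.21198.

\bibitem{La87} S. Lang, {\it Elliptic Functions}, 2nd ed., Springer, 1987.

\bibitem{Mort10} P. Morton, Legendre polynomials and complex multiplication, I, J. Number Theory 130 (2010), 1718--1731.

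\bibitem{Mor11} P. Morton, The cubic Fermat equation and complex multiplication on the Deuring normal form, Ramanujan J. 25 (2011), 247--275.

\bibitem{Mor14} P. Morton, Explicit congruences for class equations, Funct. Approx. Comment. Math. 51 (2014), 77--110.

\bibitem{On21} H. Onuki, On oriented supersingular elliptic curves, Finite Fields Appl. 69 (2021), 101777.

\bibitem{Si09} J. H. Silverman, {\it The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.

\bibitem{Ve71} J. V\'elu, Isog\'enies entre courbes elliptiques, C. R. Acad. Sci. Paris S\'er. A 273 (1971), 238--241.

\end{thebibliography}

\end{document}
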